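\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbf\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cyA}{\mathfrak A}
\newcommand{\cyB}{\mathfrak B}
\newcommand{\ii}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
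\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{inner}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{The generalized Witten conjecture in all descendent times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Ji and Zhang conjectured that the non-perturbative descendent series of a spectral curve with $m$ boundaries is a tau-function of a reduction of the $m$-component KP hierarchy. They proved this for one boundary and meromorphic $x$. We prove the $m$-component statement for every spectral curve and find the reduction, also for multivalued $x$.

For meromorphic $x$ on a curve of genus $\fg$, the KP times miss $2\fg+m-1$ infinite families of descendent times. We show that these are the times of a toroidal extension of the reduced hierarchy. This gives Hirota equations in all times for the descendent potential of every Hurwitz Frobenius manifold. We also prove the converse: up to trivial factors, the formal solutions are exactly the Givental transforms of products of KdV tau-functions. As an application, one of the new flows yields the conjectured vanishing of the free energies of the Weierstrass curve.
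\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Witten--Kontsevich theorem \cite{Wit,Kon} says two things about the generating series of $\psi$-class intersection numbers. It is a KdV tau-function in all of its variables, and this property together with the string equation determines it. Hirota equations in all descendent times were later found for some Frobenius manifolds on spaces of rational functions. Givental \cite{Giv03} treated functions with one pole. Functions with two poles were treated by Milanov \cite{Mil07}, Milanov--Tseng \cite{MT} and Carlet--van de Leur--Posthuma--Shadrin \cite{CLPS}. Recently Milanov \cite{Mil26} found Hirota equations involving a theta series for three elliptic orbifold lines, in which the descendents of the unit are kept as parameters.

Guo, Ji and Zhang \cite{GJZ} proposed a common framework based on topological recursion. They conjectured that every spectral curve with $m$ boundaries gives a tau-function of a reduction of the $m$-component KP hierarchy, and proved it for $m=1$ and meromorphic $x$. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS1,ABDKS2,ABDKS3} then proved KP integrability of the non-perturbative differentials of any compact spectral curve, as conjectured by Borot and Eynard \cite{BE}.

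These general results do not yet give a full analogue of Witten's conjecture. If $x$ is meromorphic of degree $d$ on a curve of genus $\fg$, the descendent potential depends on
$$N=(d-1)+(2\fg+m-1)$$
infinite families of times, and only $d-1$ of them are KP times. Moreover, the results do not say whether the equations characterize the potential. We settle both points.

\subsection{Spectral curves, Hirota equations and enumerative geometry}
A spectral curve $(\Sigma,x,y)$ consists of the following data \cite{GJZ}.
\begin{itemize}
\item $\Sigma$ is a compact connected Riemann surface of genus $\fg$ with a symplectic basis of cycles $\cyA_j,\cyB_j$.
\item $dx$ is a meromorphic differential with poles $b_1,\dots,b_m$, $m\ge1$ (the boundaries), and simple zeros $z^1,\dots,z^N$. Its periods and residues are arbitrary.
\item $y$ is holomorphic near each $z^\beta$, and $dy(z^\beta)\neq0$.
\end{itemize}
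Put $\Sigma^\circ=\Sigma\setminus\{b_1,\dots,b_m\}$ and fix local coordinates $\lambda_i^{-1}$ centered at $b_i$. We treat two cases together.
\begin{itemize}
\item \emph{KP case.} Here $x$ and the $\lambda_i$ are arbitrary. The space of times is the space $\cV_0$ of Abelian integrals that are regular on $\Sigma^\circ$, modulo constants.
\item \emph{Toroidal case.} Here $x$ is meromorphic and $x=\lambda_i^{r_i}$ near $b_i$. The space of times is the $\C[x]$-span $\cV$ of these Abelian integrals, modulo constants.
\end{itemize}
An element $\phi$ of the space of times has polar parts $\xi(p^i,\lambda_i)=\sum_{k\ge1}p^i_k\lambda_i^k/k$. It has additive monodromy $2\pi\ii P(x)$, where $P$ is a polynomial with values in
$$\bH=H^1(\Sigma^\circ,\C)=\{(n,a,w)\in\C^m\times\C^\fg\times\C^\fg:\ |n|:=\textstyle\sum_in_i=0\}.$$
The components $n,a,w$ refer to the boundaries, the $\cyA$-cycles and the $\cyB$-cycles. In the KP case $P$ is constant. The data $(\bp,P)$, with the constant term $w_0$ of $w$ omitted, are coordinates on the space of times (\S\ref{sec:times}).

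The space of times carries a natural symmetric bilinear form $Q$. Let $\cG=1+O(\hbar)$ be a power series in $\hbar$ whose coefficients are polynomial functions of $\phi$. Let $u$ be the Abel map, and define
\begin{equation}\label{eq:tau}
\cD^\cG[\phi]=e^{\frac12Q(\phi,\phi)}\cG[\phi],\qquad
\cT^\cG(\bp,P)=\sum_{k\in\Z^\fg}e^{-2\pi\ii k\cdot w_0}\,\cD^\cG[\phi+2\pi\ii\,k\cdot u].
\end{equation}
Here $\phi$ has coordinates $(\bp,P)$, and $w_0$ is a free variable. The sum converges at each order in $\hbar$. The choice $\cG=1$ gives Krichever's tau-function \cite{Kri77}. Our main example is the ancestor potential $\cG=\cA$ of the topological recursion.

The Hirota quadratic equation (HQE) that we study is
\begin{multline}\label{eq:HQE}
\sum_{i=1}^m(-1)^{\sum_{j<i}(l_j-l'_j)}\Res_{\lambda=\infty}\lambda^{l_i-l'_i-2}e^{\xi(p^i-p'^i,\lambda)}\,\cT\big(\bp-[\lambda^{-1}]_i,\,P+l-e_i\big)\\
\times\cT\big(\bp'+[\lambda^{-1}]_i,\,P+l'+e_i+Y(\lambda^{r_i})-Y\big)\,d\lambda=0 .
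\end{multline}
The vectors $l,l'\in\Z^m$ satisfy $|l|=1$, $|l'|=-1$. They and the unit vectors $e_i$ are added to $n$. The shift $[\lambda^{-1}]_i$ adds $\lambda^{-k}$ to $p^i_k$. In the toroidal case $Y$ is an arbitrary $\bH$-valued polynomial, and its value $Y(\lambda^{r_i})$ is added to the constant term of $P$. In the KP case $Y=0$. The equation is read coefficientwise in $\hbar$, $\bp-\bp'$ and $Y$.

For $Y=0$, equation \eqref{eq:HQE} says that for each $P$ the family $\{\cT(\bp,P+l)\}_{|l|=0}$ is a tau-function of the $m$-component KP hierarchy \cite{DJKM,KL}. By the \emph{toroidal hierarchy} we mean \eqref{eq:HQE} for all $Y$, together with $\sum_ir_i\,\pd\cT/\pd p^i_{r_ik}=0$ for $k\ge1$. For $m=1$, equations of this form come from toroidal Lie algebras \cite{Bil,ISW,IT}; see \cite{KIT} for two components.

\subsubsection{TR-KP}
Let $Z^{\rm NP}_{\mu,\nu}$ be the non-perturbative series of \cite{GJZ}, recalled in \eqref{eq:ZNP}. For $\fg=0$ it is the TR descendent series $Z$.

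\begin{mainthm}{I}[TR-KP]\label{thm:I}
In the KP case, $\cT=\cT^\cA$ satisfies \eqref{eq:HQE}, and
$$Z^{\rm NP}_{\mu,\nu}(\bp;\hbar;w)=e^{2\pi\ii\mu\cdot(w+\nu)}\,\cT\big(\bp,(0,-\mu,w+\nu)\big).$$
Thus \cite[Conjecture 0.2]{GJZ} holds for every spectral curve. Moreover, let $v\in\cV_0$ be a holomorphic function of $x$ near each $z^\beta$, for instance $v=x$. Let $\pd_v$ be the constant vector field with components $(\bp(v),P(v))$. Then
\begin{equation}\label{eq:red}
\pd_v\cT=Q(\phi,v)\,\cT .
\end{equation}
\end{mainthm}

For $v=x^k$ and $x\in\C[\lambda_i]$, equation \eqref{eq:red} is the multi-component form of the polynomial reduction of \cite{GJZ}. For multivalued $x$ it is a constraint of the kind that defines the equivariant Toda lattice \cite{Get}. The unreduced statement is close to the determinantal identities of \cite{ABDKS2}, and we regard the next two theorems as the main new results.

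\subsubsection{Geo-KP}
\begin{mainthm}{II}[Geo-KP in all times]\label{thm:II}
Let $x$ be meromorphic, and let $H$ be the state space of the CohFT of $(\Sigma,x,y)$. There are a calibration $S$ and a linear isomorphism $\mathbf t:\cV/\C[x]\to H[\fu]$, given by the explicit table \eqref{eq:table}, such that the total descendent potential $\cD(\hbar\,\mathbf t(\phi);\hbar)$ equals $\cD^\cA[\phi]$. Its theta series $\cT^\cA$ is a tau-function of the toroidal hierarchy.
\end{mainthm}

Here we omit from $\cD$ the exponential of an affine function (\S\ref{sec:des}). Restricting to the KP times gives the generalized Witten conjecture \cite[Conjecture 0.7]{GJZ} for this calibration, with quadratic correction $Q_\Delta=0$.

\subsubsection{KP-Geo}
A polynomial function on the space of times means a finite sum of multilinear forms. It may involve infinitely many coordinates. We call $\cG$ \emph{local} if each $\hbar$-coefficient is a polynomial in finitely many ancestor times. We say that $\cG$ is of \emph{KdV type} if $\cG=\widehat R(F_1\cdots F_N)$, where $\widehat R$ is Givental's operator and the $F_\beta=1+O(\hbar)$ are KdV tau-functions (\S\ref{sec:anc}). A polynomial function is \emph{trivial} if it is the sum of an affine function and, in the toroidal case, a function on $\cV/\cV_0$.

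\begin{mainthm}{III}[KP-Geo]\label{thm:III}
Let $\cG=1+O(\hbar)$ have polynomial coefficients. Assume that it is invariant under translation by $\C x$ in the KP case, and by $\C[x]$ in the toroidal case.
\begin{enumerate}
\item[(a)] $\cT^\cG$ satisfies \eqref{eq:HQE} if and only if $\cG=e^h\cG'$, where $\cG'$ is of KdV type and $h=O(\hbar)$ has trivial coefficients.
\item[(b)] Suppose that $\cG$ is local, or that we are in the toroidal case and $y\in\cV_0$. If $\cT^\cG$ satisfies \eqref{eq:HQE} and $\cG$ satisfies the string equation \eqref{eq:string}, then $\cG=\cA$ up to a factor depending only on $\hbar$.
\end{enumerate}
\end{mainthm}

\begin{remark}
For multivalued $x$ we do not construct flows beyond the KP flows. Whenever the substitution $\mathbf t(\bp)$ of \cite{GJZ} is defined, their series $\cD^{\rm NP}_{\mu,\nu}(\hbar\,\mathbf t(\bp))$ differs from $Z^{\rm NP}_{\mu,\nu}$ by the exponential of a polynomial of degree at most two and by a translation of $w$ that is affine in $\bp$. So for multivalued $x$ we obtain \cite[Conjecture 0.7]{GJZ} when $\fg=0$, and only up to this translation when $\fg>0$.
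\end{remark}

\subsection{Applications}
\subsubsection{Hurwitz spaces}
Each primary differential $dy$ defines a Frobenius structure on the Hurwitz space $M_{\fg,r_1-1,\dots,r_m-1}$ \cite[Lecture 5]{Dub}. Fix a point $(\Sigma,x)$ at which the zeros of $dx$ are simple and are not zeros of $dy$.

\begin{mainthm}{1}\label{thm:1}
For every $\fg$, every $(r_1,\dots,r_m)$ and every primary differential, the theta series of the total descendent potential, calibrated as in Theorem~\ref{thm:II}, is a tau-function of the toroidal hierarchy. If $dy$ is single-valued, then the hierarchy, the string equation and the leading term $e^{Q/2}$ determine the potential up to a constant factor.
\end{mainthm}

To our knowledge, equations in all times were previously known only for $\fg=0$ and $m\le2$.

\subsubsection{The Weierstrass curve}
The curve
$$\Sigma=\C/(\Z+\tau\Z),\qquad x=\tfrac{\epsilon^2}{4\pi\ii}(\wp+G_2)=\tfrac12\lambda^2,\qquad y=\sqrt{2\pi\ii}\,z$$
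corresponds to $M_{1,1}$. The following statement is \cite[Conjecture 7.1]{GJZ}, which was checked there for $g\le4$.

\begin{mainthm}{2}\label{thm:2}
The TR descendent series of the Weierstrass curve satisfies
\begin{equation}\label{eq:wei}
\pd_{p_1}^2\log Z(p_1,0,0,\dots;\hbar)=\frac{3G_2\,(\epsilon+\hbar p_1)^2}{4\pi\ii}+\frac{\hbar^2}{8(\epsilon+\hbar p_1)^2}.
\end{equation}
Consequently $\omega_{g,0}=0$ for all $g\ge2$.
\end{mainthm}

\subsection{Outline of the paper}
Section \ref{sec:1} fixes notation and states the known results that we use. Section \ref{sec:2} constructs the calibration. Theorems \ref{thm:I} and \ref{thm:II} are proved in \S\ref{sec:3}, Theorem \ref{thm:III} in \S\ref{sec:4}, and the applications in \S\ref{sec:5}.

\section{Topological recursion and its potentials}\label{sec:1}

\subsection{Geometry of curves}
Cut $\Sigma$ along the cycles to obtain a polygon $\Pi$ with all $b_i$ and $z^\beta$ in its interior. Let $du_j$ be the normalized holomorphic differentials, $\tau$ their period matrix, and $u(z)=\int_{b_1}^zdu$. Let $E$ be the prime form \cite{Fay} and $B=d_zd_{z'}\log E$ the Bergman kernel. The form $E$ is antisymmetric and vanishes only on the diagonal. In a local coordinate it equals $(z-z')(1+O((z-z')^2))/\sqrt{dz\,dz'}$. Up to constant signs, which cancel in all products below,
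\begin{equation}\label{eq:E}
E(z+\cyA_j,z')=E(z,z'),\qquad E(z+\cyB_j,z')=e^{-\pi\ii\tau_{jj}-2\pi\ii(u_j(z)-u_j(z'))}E(z,z').
\end{equation}

Let $\bA$ and $\bO$ be the spaces of meromorphic functions and differentials on $\Sigma$ that are regular on $\Sigma^\circ$. We use four standard facts about the affine curve $\Sigma^\circ$.
\begin{itemize}
\item $\bO$ is the module of K\"ahler differentials of $\bA$.
\item $\bO/d\bA=\bH$.
\item Elements of $\bA$ realize arbitrary finite jets at finitely many points.
\item (Serre duality.) Formal Laurent differentials $\varpi_i$ at the $b_i$ are the expansions of one element of $\bO$ if $\sum_i\Res_{b_i}v\varpi_i=0$ for all $v\in\bA$.
\end{itemize}

\subsection{The space of times}\label{sec:times}
Trivialize half-differentials near $b_i$ by $\sqrt{d\lambda_i^{-1}}$. Put $\varepsilon_{ij}=-1$ for $j<i$, and $\varepsilon_{ij}=1$ otherwise. Since $\varepsilon_{ij}E(b_i,b_j)$ is symmetric, we can fix logarithms near $b_i$ of the form
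$$L_{ij}(z)=\log\big(\varepsilon_{ij}E(z,b_j)\big)=-\delta_{ij}\log\lambda_i+L^0_{ij}+O(\lambda_i^{-1}),\qquad L^0_{ij}=L^0_{ji},\quad L^0_{ii}=0.$$
Also fix branches of $\log E(\cdot,b_j)$ at a base point of $\Pi$. On $\Pi$, every element of the space of times has the form $\phi=f-\sum_jn_j(x)\log E(\cdot,b_j)$, with $f$ meromorphic and $|n|=0$. We define its expansion at $b_i$ to be
\begin{equation}\label{eq:exp}
\phi_{(i)}:=f-\sum_jn_j(x)L_{ij}=n_i(x)\log\lambda_i+\xi(p^i,\lambda_i)+\sum_{k\ge0}c_{i,k}\lambda_i^{-k}.
\end{equation}
This operation commutes with $\pd_x=d/dx$ and, in the toroidal case, with multiplication by $x$. The increments of $\phi$ along $\cyA_j$ and $\cyB_j$ are $2\pi\ii\,a_j(x)$ and $2\pi\ii\,w_j(x)$. We write $\bp(\phi)$, $a(\phi)$, $w_0(\phi)$ and so on for the data of $\phi$. We call $(\bp,n,a,w-w_0)$ its \emph{singular data}.

For $v\in\cV_0$ and any $\phi$, set
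\begin{equation}\label{eq:Q}
Q(v,\phi)=2\pi\ii\,a(v)\cdot w_0(\phi)-\sum_in_i(v)\,c_{i,0}(\phi)-\sum_{i}\sum_{k\ge1}p^i_k(v)\,c_{i,k}(\phi).
\end{equation}
Pairings of this kind are familiar from Whitham theory \cite{Kri94,Dub}. Proposition \ref{prop:S} will extend $Q$ to $\cV\times\cV$.

\begin{lemma}\label{lem:times}
The singular data are linear coordinates on the space of times, and $Q$ is symmetric on $\cV_0$.
\end{lemma}
\begin{proof}
Every $P$ occurs, because $\bO/d\bA=\bH$. Adding a normalized integral of the second kind changes $\bp$ arbitrarily and leaves the other singular data fixed. If the singular data vanish, then $d\phi$ is holomorphic with zero $\cyA$-periods, so $d\phi=0$.

Let $f$ be an integral of the second kind with zero $\cyA$-periods and poles anywhere in $\Pi$. For $v\in\cV_0$, Riemann's bilinear relation reads
\begin{equation}\label{eq:RBR}
\sum_{\text{all poles}}\Res f\,dv=-2\pi\ii\,a(v)\cdot w(f).
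\end{equation}
For $f\in\cV_0$ this says $Q(f,v)=Q(v,f)$. It remains to consider elements with $\bp=0$, that is, $v=2\pi\ii\,a\cdot u-\sum_jn_j\log E(\cdot,b_j)$. For these, \eqref{eq:E} gives the symmetric expression
$$Q(v,v')=2\pi\ii\,a\cdot\tau a'-2\pi\ii\sum_i(n_ia'+n_i'a)\cdot u(b_i)+\sum_{i,j}n_in'_jL^0_{ij}.\qedhere$$
\end{proof}

\subsection{The ancestor potential}\label{sec:anc}
Let $\omega_{g,n}$ be the differentials of the topological recursion \cite{EO}, with the conventions of \cite[\S2.2]{GJZ}. For $2g-2+n>0$ they have zero $\cyA$-periods, and their only poles are residue-free poles at the $z^\beta$. Define the Airy coordinates $\eta_\beta$ by $x=x^\beta+\eta_\beta^2/2$.

In this subsection $\phi$ is any collection of germs $\sum_{k\ge0}\phi^\beta_k\eta_\beta^k$ at the critical points. Put $\omega[\phi]=-\sum_\beta\Res_{z^\beta}\phi\,\omega$ and
$$\cA[\phi]=\exp\sum_{2g-2+n>0,\ n\ge1}\frac{\hbar^{2g-2+n}}{n!}\,\omega_{g,n}[\phi,\dots,\phi].$$
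Let $\zeta^\beta$ be the normalized integral of the second kind whose only pole is $1/\eta_\beta$. Set
$$\zeta^\beta_k=(-\pd_x)^k\zeta^\beta,\qquad s^\beta_k(\phi)=d\zeta^\beta_k[\phi],\qquad q^\beta_k(\phi)=(2k+1)!!\,\phi^\beta_{2k+1}.$$
The ancestor times $s_k$ and the variables $q_k$ are related by a triangular linear change. They take values in the state space $H=\C^N$, with its standard bilinear form $(\cdot,\cdot)$. Adding holomorphic functions of $x$ to the germs does not change them. Hence local series are well defined on the space of times.

Trivialize $E$ near $z^\beta$ by $\sqrt{d\eta_\beta}$. For $z$ near $z^\alpha$ and $z'$ near $z^\beta$, with Airy coordinates $\eta,\eta'$, put
$$K(z,z')=\log\frac{\pm E(z,z')}{(\eta-\eta')^{\delta_{\alpha\beta}}}=\sum_{k,l\ge0}K^{\alpha\beta}_{kl}\eta^k\eta'^l,\qquad
\Delta=\sum_{\alpha,\beta}\sum_{k,l\ge0}K^{\alpha\beta}_{kl}\frac{\pd^2}{\pd\phi^\alpha_k\,\pd\phi^\beta_l}.$$
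Signs and branches are chosen so that $K$ is symmetric and $K(z,z)=0$. Let $\widehat R=e^{\Delta/2}$. On functions of $q$ we have $\Delta=\sum V^{\alpha\beta}_{kl}\pd_{q^\alpha_k}\pd_{q^\beta_l}$, where $V_{kl}=(2k+1)!!\,(2l+1)!!\,K_{2k+1,2l+1}$. For a linear form $h$ and a polynomial $F$,
\begin{equation}\label{eq:heat}
\widehat R(e^hF)[\phi]=e^{h(\phi)+\frac12K(h,h)}\,(\widehat RF)[\phi+K(h,\cdot)].
\end{equation}
A series of KdV type is $\widehat R(F_1\cdots F_N)$, where each $F_\beta\in1+\hbar\,\C[q^\beta_0,q^\beta_1,\dots][[\hbar]]$ is a KP tau-function in the times $\phi^\beta_1,\phi^\beta_2,\dots$. We use the following known result; see also \cite[\S\S1.5, 2.3]{GJZ}.

\begin{proposition}[\cite{Eyn,DOSS,Giv01,Kon}]\label{prop:known}
Up to a constant factor, $\cA[\phi]$ is the ancestor potential $\cA(\hbar\,\mathbf s(\phi);\hbar)$ of a semisimple CohFT on $H$. Its $R$-matrix satisfies
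$$(\fu+\fv)\sum_{k,l}V_{kl}\fu^k\fv^l=\mathrm{Id}-R^*(-\fu)R(-\fv).$$
Moreover $\cA=\widehat R(F^y_1\cdots F^y_N)$ is of KdV type. Here $F^y_\beta$ is a shifted Kontsevich--Witten tau-function, annihilated by
$$\cL^\beta=\hbar^{-1}\sum_kq^\beta_k(y)\,\pd_{q^\beta_k}-\sum_kq^\beta_{k+1}\pd_{q^\beta_k}-\tfrac12(q^\beta_0)^2 .$$
\end{proposition}

We say that $\cG$ satisfies the \emph{string equation} if $\cL\cG=c\,\cG$ for some $c\in\C[[\hbar]]$, where
\begin{equation}\label{eq:string}
\cL=\hbar^{-1}\sum_{k,\beta}s^\beta_k(y)\,\pd_{s^\beta_k}-\sum_{k,\beta}s^\beta_{k+1}\pd_{s^\beta_k}-\tfrac12(s_0,s_0).
\end{equation}
Since $s^\beta_0=q^\beta_0=\phi^\beta_1$, the function
$$\pd_+\phi=\pd_x\phi-\zeta(\phi),\qquad\text{where }\ \zeta(\phi)=\sum_\beta s^\beta_0(\phi)\,\zeta^\beta,$$
is regular at the critical points.

\begin{lemma}\label{lem:string}
We have $s_k(\pd_+\phi)=s_{k+1}(\phi)$, and $\widehat R\,(\sum_\beta\cL^\beta)\,\widehat R^{-1}=\cL-\frac12\tr V_{00}$ on local series. In particular, $\cA$ satisfies the string equation.
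\end{lemma}
\begin{proof}
The bilinear relation gives $\sum\Res\zeta^\alpha d\zeta^\beta_k=0$, so the first claim is an integration by parts. The regular part of $\zeta^\beta$ at $z^\alpha$ is $-\sum_lK^{\beta\alpha}_{1l}\eta_\alpha^l$ up to a constant. Hence $q_k(\pd_+\phi)=q_{k+1}+V_{k0}\,q_0$, and
$$\cL=\sum_\beta\cL^\beta-\sum_k(V_{k0}\,q_0)\cdot\pd_{q_k}.$$
Conjugation by $\widehat R$ replaces $q_k$ by $q_k+\sum_lV_{kl}\pd_{q_l}$. Applied to $\sum_\beta\cL^\beta$, it produces the last sum above, the constant $-\frac12\tr V_{00}$, and a second order operator with coefficients $-\frac12(V_{k+1,l}+V_{k,l+1}+V_{k0}V_{0l})$. These coefficients vanish by the formula for $V$ in Proposition \ref{prop:known}.
\end{proof}

\subsection{Descendent potentials}\label{sec:des}
A calibration is a solution of the quantum differential equation, so it is specified by its value at the base point. This value is any series $S(\fu)=\mathrm{Id}+\sum_{k\ge1}S_k\fu^{-k}$ with $S^*(-\fu)S(\fu)=\mathrm{Id}$. Following \cite{Giv01} and \cite[\S1.6]{GJZ}, put
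$$\sum_{k,l}W_{kl}\fu^{-k}\fv^{-l}=\frac{S^*(\fu)S(\fv)-\mathrm{Id}}{\fu^{-1}+\fv^{-1}},\qquad W(\mathbf t,\mathbf t')=\sum_{k,l}(t_k,W_{kl}t'_l),$$
\begin{equation}\label{eq:KM}
\cD(\hbar\,\mathbf t;\hbar)=e^{\frac12W(\mathbf t,\mathbf t)}\cA(\hbar\,[S\mathbf t]_+;\hbar).
\end{equation}
We have dropped the unstable constants and the genus zero one-point term. They contribute the exponential of an affine function. In the theta series such a factor only translates $w_0$ and leaves another such exponential, and the hierarchy is insensitive to both (\S\ref{sec:triv}).

Let $\mathrm{ev}_\bp$ expand a differential at the boundaries and replace $d\lambda_i^{-k}$ by $p^i_k$. For $\omega_{0,2}=B$, the singular term $d\lambda\,d\lambda'/(\lambda-\lambda')^2$ is discarded. Up to a constant factor, the series of \cite[\S4.2]{GJZ}, which builds on \cite{EM}, is
\begin{equation}\label{eq:ZNP}
Z^{\rm NP}_{\mu,\nu}=\sum_{k\in\Z^\fg+\mu}e^{2\pi\ii k\cdot(w+\nu)}\exp\sum_{2g-2+n\ge0,\ n\ge1}\frac{\hbar^{2g-2+n}}{n!}\Big(\mathrm{ev}_\bp+k\cdot\oint_\cyB\Big)^{\otimes n}\omega_{g,n}.
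\end{equation}
The series $Z$ is the last exponential at $k=0$.

\section{Descendent times from the spectral curve}\label{sec:2}

In this section we work in the toroidal case. We identify $\cV/\C[x]$ with the space of all descendent times, and $Q$ with the two-point function $W$.

\subsection{The $S$-matrix}
The operator $\pd_+$ preserves $\cV$ and $\cV_0$. The integrals $\zeta^\beta$ have zero singular data, so $\pd_+$ acts on singular data as $\pd_x$ followed by truncation. For $k\ge0$, consider the elements of $\cV$ whose only nonzero singular data are the following, where $\mathsf h_k=\sum_{j=1}^k1/j$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.7}
\begin{array}{ll}
\dfrac{\Gamma(1+c/r_i)}{\Gamma(k+1+c/r_i)}\,\lambda_i^{c+r_ik}\ \text{ at one }b_i,&1\le c\le r_i;\\
n_i\,\dfrac{x^k}{k!}\Big(\log\lambda_i-\dfrac{\mathsf h_k}{r_i}\Big)\ \text{ at every }b_i,\qquad&n\in\C^m,\ |n|=0;\\
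a(x)=a\,x^k/k!,&a\in\C^\fg;\\
w(x)-w_0=w\,x^{k+1}/(k+1)!,&w\in\C^\fg.
\end{array}
\end{equation}
Call their span the $k$-th level. By Lemma \ref{lem:times}, $\cV$ is the direct sum of the levels. The operator $\pd_+$ kills level $0$ and sends each entry of level $k\ge1$ to the corresponding entry of level $k-1$.

Level $0$ has dimension $\sum_ir_i+(m-1)+2\fg=N+1$. If $\phi$ has level $0$ and $s_0(\phi)=0$, then $\pd_x\phi$ is constant, so $\phi\in\C x$. Hence $s_0$ identifies level $0$ modulo $\C x$ with $H$. Level $k$ contains $x^{k+1}/(k+1)!$, so the table defines maps $\Phi_k:H\to\cV/\C[x]$ with $\pd_+\Phi_k=\Phi_{k-1}$ and $s_0\Phi_0=\mathrm{Id}$. We define $\mathbf t(\phi)=\sum_kt_k\fu^k$ and $S$ by
$$\phi\equiv\sum_k\Phi_k(t_k)\mod\C[x],\qquad S_k=s_0\circ\Phi_k .$$
Lemma \ref{lem:string} gives $\mathbf s(\phi)=[S(\fu)\mathbf t(\phi)]_+$.

\begin{lemma}\label{lem:func}
For $v\in\cV_0$ and $\phi\in\cV$,
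\begin{equation}\label{eq:func}
Q(\pd_+v,\phi)+Q(v,\pd_+\phi)=\big(s_0(v),s_0(\phi)\big)-\big(t_0(v),t_0(\phi)\big).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:Q} also makes sense with $\pd_x\phi$ or $\zeta(\phi)$ as the second argument. Relation \eqref{eq:RBR} with $f=\zeta(\phi)$ gives $Q(v,\zeta(\phi))=-(s_0(v),s_0(\phi))$.

Let $\phi^{\rm s}_i$ be the sum of the first two terms on the right of \eqref{eq:exp}, and let $\phi^-_i=\sum_{k\ge1}c_{i,k}\lambda_i^{-k}$. Let $[\,\cdot\,]_{\le0}$ discard logarithmic terms and positive powers of $\lambda_i$. Since $n(\pd_+v)=a(\pd_+v)=0$, we have
\begin{align*}
Q(\pd_+v,\phi)&=-\sum_i\Res_{b_i}\pd_xv^{\rm s}_i\,d\phi^-_i,\\
Q(v,\pd_x\phi)&=\sum_i\Res_{b_i}\pd_x\phi^-_i\,dv^{\rm s}_i+C(v,\phi),
\end{align*}
where, with $w_1$ the coefficient of $x$ in $w$,
\begin{equation}\label{eq:C}
C(v,\phi)=\sum_i\Res_{b_i}\,[\pd_x\phi^{\rm s}_i]_{\le0}\,dv^{\rm s}_i+2\pi\ii\,a(v)\cdot w_1(\phi).
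\end{equation}
The two sums containing $\phi_i^-$ cancel. So the left side of \eqref{eq:func} equals $(s_0(v),s_0(\phi))+C(v,\phi)$.

The table shows that $C(v,\phi)=0$ if $\phi$ has positive level. The same holds if $v$ has positive level. Indeed, $v^{\rm s}_i$ then contains only powers above $r_i$, while $[\pd_x\phi^{\rm s}_i]_{\le0}$ contains only powers between $-r_i$ and $0$. If both arguments have level $0$, the left side of \eqref{eq:func} vanishes, so $C(v,\phi)=-(s_0(v),s_0(\phi))$. Therefore $C(v,\phi)=-(t_0(v),t_0(\phi))$ in general.
\end{proof}

\subsection{The symplectic condition and the two-point function}
\begin{proposition}\label{prop:S}
We have $S^*(-\fu)S(\fu)=\mathrm{Id}$, and $W(\mathbf t(v),\mathbf t(\phi))=Q(v,\phi)$ for all $v\in\cV_0$, $\phi\in\cV$.
\end{proposition}
\begin{proof}
Consider the operator
$$\mathcal E\phi=x\pd_x\phi-\sum_\beta x^\beta s^\beta_0(\phi)\zeta^\beta=x\,\pd_+\phi+\sum_\beta s^\beta_0(\phi)\,(x-x^\beta)\zeta^\beta$$
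on $\cV/\C[x]$. By the first expression it acts on singular data as $x\pd_x$. Hence
$$\mathcal E\Phi_k=\Phi_k(k+M)+\Phi_{k-1}\rho,\qquad\Phi_{-1}=0.$$
Here $M$ acts on the four rows of \eqref{eq:table} by $c/r_i$, $0$, $0$ and $1$. The operator $\rho$ sends the element $n$ of the second row to the element with polar parts $n_ix/r_i$, and kills the other rows. In particular $[M,\rho]=\rho$.

Now apply $s_0$ to the second expression for $\mathcal E$. For $k=0$ we find $M_{\alpha\beta}=s^\alpha_0\big((x-x^\beta)\zeta^\beta\big)$. This equals $\frac12$ for $\alpha=\beta$, and $(x^\beta-x^\alpha)K^{\alpha\beta}_{11}$ otherwise. So $M^*=1-M$, and hence $[M,\rho^*]=\rho^*$. For $k\ge1$, with $\cU=\mathrm{diag}(x^\beta)$, we get the homogeneity equation
$$kS_k=\cU S_{k-1}+[M,S_k]-S_{k-1}\rho .$$
It follows that the coefficients of $S^*(-\fu)S(\fu)=\sum_kJ_k\fu^{-k}$ satisfy
$$(k-\ad M)J_k=\rho^*J_{k-1}-J_{k-1}\rho,\qquad J_0=\mathrm{Id}.$$

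The operator $\ad M$ is diagonalizable with eigenvalues in $[-1,1]$. For $k=1$ the right side lies in the kernel of $1-\ad M$ and the left side in its image. Hence $\rho^*=\rho$ and $[M,J_1]=J_1$. So $J_1=S_1-S_1^*$ is determined by the numbers $(v,J_1v')$ with $v,v'\in\ker M$. Such $v,v'$ are represented in $\cV_0$, and \eqref{eq:func} with $\phi=\Phi_1v'$ gives $(v,S_1v')=Q(v,v')$. This is symmetric, so $J_1=0$. For $k\ge2$ the operator $k-\ad M$ is invertible, so $J_k=0$ by induction.

By its definition, $W$ also satisfies \eqref{eq:func}. Thus $D=W-Q$ satisfies $D(v,\pd_+\phi)=-D(\pd_+v,\phi)$. Since $\pd_+$ is surjective on $\cV$ and locally nilpotent on $\cV_0$, we get $D=0$.
\end{proof}

From now on we set $Q=W$ on all of $\cV\times\cV$. This form is symmetric and has $\C[x]$ in its kernel. By \eqref{eq:KM} we have $\cD^\cA[\phi]=\cD(\hbar\,\mathbf t(\phi);\hbar)$, which is the first assertion of Theorem \ref{thm:II}.

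\section{Multi-component and toroidal integrability}\label{sec:3}

In this section $\cG=\widehat R(F_1\cdots F_N)$ is any series of KdV type, and we prove that $\cT=\cT^\cG$ satisfies \eqref{eq:HQE}. As in \cite{Giv03,GJZ}, we move the residue from the boundaries to the critical points. The idea of cancelling monodromy by an $x$-dependent shift of the times is due to Milanov \cite{Mil07}.

\subsection{Wave functions at the boundaries}
Let $G_z=\log\big(E(\cdot,z)/E(\cdot,b_1)\big)$ and $\phi^{[k]}=\phi+2\pi\ii\,k\cdot u$. Define
\begin{align*}
\Psi^\pm(z;\phi)&=e^{\frac12Q(\phi,\phi)\mp c_{1,0}(\phi)}\,\frac{e^{\pm\phi(z)}}{E(z,b_1)}\,\cG[\phi\pm G_z],\\
\psi^\pm(z;\bp,P)&=\sum_{k\in\Z^\fg}e^{-2\pi\ii k\cdot w_0}\,\Psi^\pm(z;\phi^{[k]}).
\end{align*}
At each order in $\hbar$, the sum is a theta series with coefficients polynomial in $k$. It converges to a multivalued half-differential on $\Sigma^\circ$, with poles of bounded order at the $z^\beta$ and no other poles.

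For $z$ near $b_i$ put $\lambda=\lambda_i(z)$. The Taylor expansion of $G_z$ in $\lambda^{-1}$ is an element of $\cV_0[[\lambda^{-1}]]$ with data
\begin{equation}\label{eq:Gdata}
\bp=-[\lambda^{-1}]_i,\qquad n=e_1-e_i,\qquad a=0,\qquad w=u(z).
\end{equation}

\begin{lemma}\label{lem:sato}
If $\phi(z)$ is read as $\phi_{(i)}$, then the expansion of $\psi^\pm$ at $b_i$ is
$$\varepsilon_{i1}\,\lambda^{\delta_{i1}\pm n_i(x)}\,e^{\pm\xi(p^i,\lambda)}\,\cT\big(\bp\mp[\lambda^{-1}]_i,\,P\pm(e_1-e_i)\big)\sqrt{d\lambda^{-1}}.$$
\end{lemma}
\begin{proof}
By \eqref{eq:Q} and \eqref{eq:Gdata}, $Q(G_z,\phi)=\sum_{k\ge0}c_{i,k}(\phi)\lambda^{-k}-c_{1,0}(\phi)$. Write $G_z=G_{b_i}+g$, and put $e(z)=\log(\lambda E(z,b_i))$. Then \eqref{eq:Q} gives
\begin{gather*}
\tfrac12Q(G_{b_i},G_{b_i})=-L^0_{i1},\qquad\tfrac12Q(g,g)=-e(z),\\
Q(g,G_{b_i})=e(z)-L_{i1}(z)-\delta_{i1}\log\lambda+L^0_{i1}.
\end{gather*}
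So $\frac12Q(G_z,G_z)=-L_{i1}(z)-\delta_{i1}\log\lambda$. Therefore
$$\Psi^\pm(z;\phi)=\varepsilon_{i1}\lambda^{\delta_{i1}\pm n_i(x)}e^{\pm\xi(p^i,\lambda)}\,\cD^\cG[\phi\pm G_z]\sqrt{d\lambda^{-1}}.$$
Now sum over $k$.
\end{proof}

\begin{lemma}\label{lem:mono}
Up to the signs in \eqref{eq:E}, continuation along $\cyA_j$ multiplies $\psi^\pm(z;\bp,P)$ by $e^{\pm2\pi\ii a_j(x)}$, and continuation along $\cyB_j$ multiplies it by $e^{\pm2\pi\ii w_j(x)}$. Here $P=(n,a,w)$.
\end{lemma}
\begin{proof}
The first claim is clear. Along $\cyB_j$ the function $G_z$ changes by $2\pi\ii u_j$ plus a constant, and $1/E(z,b_1)$ is multiplied by $e^{\pi\ii\tau_{jj}+2\pi\ii u_j(z)}$. Replacing $\phi$ by $\phi\pm2\pi\ii u_j$ adds $\pm2\pi\ii\,w_{0,j}(\phi)+\pi\ii\tau_{jj}$ to $\frac12Q(\phi,\phi)$. Hence
$$\Psi^\pm(z+\cyB_j;\phi)=e^{\pm2\pi\ii(w_j(x)-w_j(0))}\,\Psi^\pm(z;\phi\pm2\pi\ii u_j).$$
Shifting the summation index supplies the missing factor $e^{\pm2\pi\ii w_j(0)}$.
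\end{proof}

\subsection{Wave functions at the critical points}
The next lemma is a form of Givental's conjugation of vertex operators \cite{Giv03}. Compare also the convolution theorem of \cite{ABDKS3}.

\begin{lemma}\label{lem:crit}
For all $\phi,\phi'$, all $\beta$ and all $j\ge0$, we have $\Res_{z=z^\beta}x^j\,\Psi^+(z;\phi)\Psi^-(z;\phi')=0$.
\end{lemma}
\begin{proof}
Let $F=F_1\cdots F_N$ and $\eta=\eta_\beta(z)$. For a collection of germs $\varphi$, put
$$(\Gamma^\pm F)[\varphi]=e^{\pm\varphi(z)}F[\varphi\pm\log(1-\eta_\beta(\cdot)/\eta)],$$
where the logarithm is added only to the germ at $z^\beta$. The KP equation for $F_\beta$ says that $\Res_{\eta=0}(\Gamma^+F)[\varphi]\,(\Gamma^-F)[\varphi']\,d\eta=0$ for all $\varphi,\varphi'$. At each order in $\hbar$ this residue is $e^{\varphi^\beta_0-\varphi'^\beta_0}$ times a polynomial. We may therefore apply $\widehat R$ in $\varphi$ and in $\varphi'$.

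Use \eqref{eq:heat} with $h(\varphi)=\pm\varphi(z)$. We have $K(h,h)=K(z,z)=0$. The shift by $K(z,\cdot)$ combines with the logarithm to give $\log E(\cdot,z)$, up to constants that $\cG$ does not see. So
$$\Res_{\eta=0}e^{\varphi(z)-\varphi'(z)}\,\cG[\varphi+\log E(\cdot,z)]\,\cG[\varphi'-\log E(\cdot,z)]\,d\eta=0 .$$
Take $\varphi=\phi+cx^j-\log E(\cdot,b_1)$ and $\varphi'=\phi'+\log E(\cdot,b_1)$, and differentiate in $c$ at $c=0$.
\end{proof}

\subsection{Finishing the proofs of Theorems \ref{thm:I} and \ref{thm:II}}
\begin{proposition}\label{prop:HQE}
If $\cG$ is of KdV type, then $\cT^\cG$ satisfies \eqref{eq:HQE}, in both the KP case and the toroidal case.
\end{proposition}
\begin{proof}
For $x_0\in\C$ put
$$\varpi(z,x_0)=\psi^+\big(z;\bp,P+l-e_1\big)\;\psi^-\big(z;\bp',P+l'+e_1+Y(x_0)-Y\big),$$
and let $\varpi(z)=\varpi(z,x(z))$. At $x=x_0$, the two monodromy polynomials differ by the integer vector $\tilde l=l-l'-2e_1$. So the logarithms enter $\varpi(z)$ only through $\prod_jE(z,b_j)^{-\tilde l_j}$. With Lemma \ref{lem:mono}, this shows that $\varpi(z)$ is a single-valued differential on $\Sigma^\circ$.

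Near $b_i$, replacing each $\log E(z,b_j)$ by $L_{ij}(z)$ multiplies $\varpi(z)$ by $\prod_j\varepsilon_{ij}^{\tilde l_j}$, which is the sign in \eqref{eq:HQE}. By Lemma \ref{lem:sato}, the expansion of $-\varpi(z)$ at $b_i$ is then the $i$-th integrand of \eqref{eq:HQE}. In particular, each coefficient of $\varpi(z)$ with respect to $\hbar$, $\bp-\bp'$ and $Y$ is meromorphic on $\Sigma$.

Its remaining poles are at the $z^\beta$. Expanding $\varpi(z,x_0)$ in powers of $x_0-x^\beta$ gives the finite sum
$$\Res_{z^\beta}\varpi(z)=\sum_j\frac1{j!}\,\pd_{x_0}^j\Res_{z^\beta}\,(x-x^\beta)^j\,\varpi(z,x_0)\Big|_{x_0=x^\beta}.$$
Every term vanishes by Lemma \ref{lem:crit}. The residue theorem now gives \eqref{eq:HQE}.
\end{proof}

By Proposition \ref{prop:known}, this applies to $\cG=\cA$. In the toroidal case $\cD^\cA$ is invariant under translation by $x^k$, which gives $\sum_ir_i\,\pd\cT/\pd p^i_{r_ik}=0$. Theorem \ref{thm:II} is proved.

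For Theorem \ref{thm:I}, let $f\in\cV_0$ have polar parts $\bp$ and $n=a=0$. In each variable of a stable $\omega=\omega_{g,n}$, the bilinear relations give $\omega[f]=\mathrm{ev}_\bp\,\omega$ and $\omega[-2\pi\ii u_j]=\oint_{\cyB_j}\omega$. We also have $df=-\sum_i\Res_{z'=b_i}\xi(p^i,\lambda_i(z'))B(z',\cdot)$. Hence \eqref{eq:Q} gives
$$Q(\phi,\phi)=\Big(\mathrm{ev}_\bp+k\cdot\oint_\cyB\Big)^{\otimes2}B\qquad\text{for }\phi=f-2\pi\ii\,k\cdot u.$$
So the last exponential in \eqref{eq:ZNP} is $\cD^\cA[f-2\pi\ii\,k\cdot u]$, and the formula for $Z^{\rm NP}_{\mu,\nu}$ follows.

Finally, $\cA$ is invariant under translation by $v$. So $\pd_v$ multiplies the $k$-th term of \eqref{eq:tau} by $Q(\phi^{[k]},v)-2\pi\ii\,k\cdot w(v)=Q(\phi,v)$. This proves \eqref{eq:red} and Theorem \ref{thm:I}.

\section{Classification of the formal solutions}\label{sec:4}

We prove Theorem \ref{thm:III} by solving the linearization of \eqref{eq:HQE} at $\cG=1$. The key step, Lemma \ref{lem:quad}, is an infinitesimal relative of the characterization of Jacobians by the KP hierarchy \cite{Mul,Shi}.

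\subsection{Trivial factors and the linearized equation}\label{sec:triv}
In the toroidal case, \eqref{eq:HQE} remains true when a polynomial in $x=\lambda^{r_i}$ is inserted into all the integrands. To see this, translate the first factor along $\C[x]$.

Multiplying $\cG$ by $e^h$, with $h=O(\hbar)$ trivial, preserves \eqref{eq:HQE}. If $h$ is linear in $\bp$, the two shifts $\mp[\lambda^{-1}]_i$ cancel. If $h$ is a function on $\cV/\cV_0$, we get an overall factor. If $h$ is linear in $n(0)$, we get an overall factor and a function of $x$. If $h$ is linear in $a(0)$, we get the same and also a translation of $w_0$. With Proposition \ref{prop:HQE}, this proves the ``if'' part of (a).

Let $\mathcal S$ be the space of polynomial functions $\delta$ that have the invariance required in Theorem \ref{thm:III} and are such that $\cG=1+\hbar\delta$ solves \eqref{eq:HQE} modulo $\hbar^2$. It contains the invariant trivial functions.

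To obtain more elements, let $\Gamma_d^\beta$ be the coefficient of $\eta^d$ in the KdV vertex operator
$$\exp\Big(2\sum_{k\text{ odd}}\phi^\beta_k\eta^k\Big)\exp\Big(-2\sum_{k\text{ odd}}\frac{\eta^{-k}}k\frac\pd{\pd\phi^\beta_k}\Big).$$
It is an infinitesimal symmetry of the KdV Hirota equation \cite{DJKM}. So $\exp(c\hbar^j\Gamma^\beta_d)$, $j\ge1$, preserves our class of KdV tau-functions. By Proposition \ref{prop:HQE},
\begin{equation}\label{eq:soliton}
\widehat R\,\Gamma^\beta_d1=\frac{2^d}{d!}\,(s^\beta_0)^d+(\text{terms of lower degree})\ \in\mathcal S .
\end{equation}

\begin{lemma}\label{lem:transl}
The space $\mathcal S$ is closed under directional derivatives.
\end{lemma}
\begin{proof}
Let $\Psi^\pm_0$ be the wave functions of $\cG=1$. Let $\phi,\phi'$ be the arguments of the two factors of $\varpi(z)$, and let $Y^w$ be the last component of $Y$. We may assume $Y(0)=0$. By the computation in Lemma \ref{lem:sato}, the coefficient of $e^{-2\pi\ii k_0\cdot w_0}$ in the linearized equation is
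\begin{multline}\label{eq:lin}
\sum_i\Res_{b_i}\sum_{k+k'=k_0}e^{-2\pi\ii k'\cdot Y^w(x)}\,\Psi^+_0(z;\phi^{[k]})\,\Psi^-_0(z;\phi'^{[k']})\\
\times\big(\delta(\phi^{[k]}+G_z)+\delta(\phi'^{[k']}-G_z)\big)=0,
\end{multline}
where $G_z$ stands for its expansion at $b_i$.

Translating $\phi$ and $\phi'$ by the same $\sigma$ multiplies $\Psi^+_0\Psi^-_0$ by $\exp Q(\sigma,\sigma+\phi+\phi'^{[k_0]})$. This factor is independent of $k$ and $i$. It depends on $z$ only through $Y(x)$, so it can be removed by inserting polynomials in $x$. Hence $\mathcal S$ is translation invariant. A derivative of a polynomial is a finite linear combination of its translates.
\end{proof}

\subsection{Quadratic solutions}
\begin{lemma}\label{lem:quad}
Let $D$ be a symmetric bilinear form with $D(\phi,\phi)\in\mathcal S$. Then $D$ is the sum of a linear combination of the $s^\beta_0\otimes s^\beta_0$ and, in the toroidal case, a form on $\cV/\cV_0$.
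\end{lemma}
\begin{proof}
In Steps 1--4 we take $Y=0$ and $\phi,\phi'\in\cV_0$, and we identify $\cV_0$ with $\bO$ by $\phi\mapsto d\phi$. The element $\chi=\phi-\phi'^{[k_0]}$ has arbitrary integral $n$ and $a$, and its polar parts are formal variables. Put $\chi_k=\chi+4\pi\ii\,k\cdot u$ and
$$\Omega_k=e^{\frac14Q(\chi_k,\chi_k)}\frac{e^{\chi_k(z)}}{E(z,b_1)^2},\qquad X=\tfrac12\chi_k+G_z,\qquad\la\,\cdot\,\ra=\sum_i\Res_{b_i}\sum_k\Omega_k\,(\,\cdot\,).$$
Continuation along $\cyB_j$ takes $\Omega_k$ to $\Omega_{k+e_j}$. The HQE for $\cG=1$ and equation \eqref{eq:lin} become
\begin{equation}\label{eq:br}
\la1\ra=0,\qquad\la D(X,X)\ra=0 .
\end{equation}
Let $f\in\cV_0$ have $n=a=0$. Replacing $\chi$ by $\chi+f$ adds $f/2$ to $X$. It multiplies $\Omega_k$ by $e^{f(z)+2\pi\ii k\cdot w(f)}$ and by a constant independent of $k$. We differentiate \eqref{eq:br} in such directions and then set $\bp(\chi)=0$.

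When $\bp(\chi)=0$, the sum $\Omega=\sum_k\Omega_k$ lies in $\bO$. Up to a factor without zeros on $\Sigma^\circ$, it is the second order theta function
$$\theta\big[\begin{smallmatrix}a/2\\0\end{smallmatrix}\big]\big(2u(z)-\textstyle\sum_in_iu(b_i)\,\big|\,2\tau\big).$$
The second order theta functions have no common zero. So for each fixed $n$, the differentials $v\Omega$ with $v\in\bA$ and $a\in\Z^\fg$ span $\bO$.

\emph{Step 1: for $v\in\bA$ we have $\la v\ra=0$ and $\la vX\ra=v\Omega$.} Differentiating $\la1\ra=0$ gives $\la v\ra=0$ and $\la v\,(f+2\pi\ii\,k\cdot w(f))\ra=0$. The vector $w(f)$ is arbitrary. So by \eqref{eq:RBR}, the vector $\la vk\ra$ is the datum $a$ of $v\Omega$. It is also the datum $a$ of $\la vX\ra$. By \eqref{eq:Gdata}, the data $\bp$ and $n$ of $\la vX\ra$ are those of $v\Omega$ as well. Now apply Lemma \ref{lem:times}.

\emph{Step 2: $D$ defines a derivation.} Differentiate the second equation in \eqref{eq:br} along $v_1,\dots,v_j\in\bA$. By Step 1,
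\begin{equation}\label{eq:der}
\la v_1\cdots v_j\,D(X,X)\ra=-\sum_{s=1}^jD\Big(dv_s,\ \Omega\prod_{s'\ne s}v_{s'}\Big).
\end{equation}
Compare this identity for $(v,v',v'')$ and for $(vv',v'')$. We get
$$D(d(vv'),\omega)=D(dv,v'\omega)+D(dv',v\omega)$$
for $\omega=v''\Omega$, and hence for all $\omega\in\bO$. So $v\mapsto D(dv,\cdot)$ is a derivation from $\bA$ to the $\bA$-module $\mathrm{Hom}_\C(\bO,\C)$. By the universal property of $\bO$, there is a linear form $\ell$ on the space $\bO\otimes_\bA\bO$ of quadratic differentials with $D(dv,\omega)=\ell(dv\cdot\omega)$.

\emph{Step 3: for every $\ell$, the form $D_\ell(\omega,\omega')=\ell(\omega\omega')$ satisfies \eqref{eq:br}.} Each Taylor coefficient of \eqref{eq:br} in $\bp(\chi)$ involves $\ell$ only on a finite-dimensional space. On that space $\ell$ is a combination of evaluations at points. So let $\ell$ be the evaluation at $z_0\in\Sigma^\circ$ in a local coordinate.

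Then $\sum_k\Omega_k(z)\,X'(z_0)^2$ is a single-valued differential in $z$, whose only pole on $\Sigma^\circ$ is $z_0$. Writing $\Omega_k=e^{g(z)}dz$, we have
$$X'(z_0)=-\frac1{z-z_0}+\frac12g'(z_0)+O(z-z_0).$$
So the residue at $z_0$ vanishes, and the residue theorem gives the claim.

\emph{Step 4: $D=D_\ell$ on $\cV_0$.} The form $D'=D-D_\ell$ satisfies \eqref{eq:br} and descends to $\bO/d\bA=\bH$. By \eqref{eq:der}, $\la vD'(X,X)\ra=0$ for all $v\in\bA$. By Serre duality, the $m$ expansions of $\sum_k\Omega_kD'(X,X)$ come from one differential $\varpi\in\bO$.

For $\gamma\in\bH$ and $z$ in the universal cover of $\Sigma$, put
$$\Xi(\gamma)=\sum_k\Omega_k(z)\,D'(\gamma_k+\gamma,\gamma_k+\gamma),\qquad\gamma_k=\tfrac12P(\chi)+(0,\,k,\,\tau k+u(z)).$$
By \eqref{eq:Gdata}, $\Xi(e_1-e_i,0,0)=\varpi$ near $b_i$, and hence everywhere. Now continue this identity along the cycles and shift $k$. We find that $\Xi(\gamma)=\varpi$ for all $\gamma$ in
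$$\Lambda=\{(e_1-e_i,a',w'):\ 1\le i\le m,\ a',w'\in\Z^\fg\}.$$
Take $\gamma,\gamma'\in\Lambda$, where the first component of $\gamma$ is zero. Then
$$2\Omega\,D'(\gamma,\gamma')=\Xi(\gamma+\gamma')-\Xi(\gamma)-\Xi(\gamma')+\Xi(0)=0 .$$
So $D'$ depends only on the first components of its arguments. For each integral $n$ choose $a$ with $\Omega\ne0$. Then $\Xi(e_1-e_i,0,0)=\Xi(0)$ gives $D'(n+e_1-e_i,\,e_1-e_i)=0$. Since $n$ and $i$ are arbitrary, $D'=0$.

\emph{Step 5: the reduction.} By invariance, $D(dx,\cdot)=0$. So $\ell$ kills $dx\cdot\bO$, which is the space of quadratic differentials vanishing at all $z^\beta$. Therefore $D=\sum_\beta c_\beta\,s^\beta_0\otimes s^\beta_0$ on $\cV_0$. This finishes the KP case.

\emph{Step 6: the toroidal directions.} By \eqref{eq:soliton} with $d=2$, we may subtract this sum and assume that $D$ vanishes on $\cV_0\times\cV_0$. Take the term of first order in $Y$ in \eqref{eq:lin}, at a constant $P$. Let $\sigma\in\cV$ have monodromy polynomial $Y$. The last factor of \eqref{eq:lin} vanishes at $Y=0$. Its first order term is $2D(\sigma,X)$ plus a constant independent of $k$ and $z$. So $\la D(\sigma,X)\ra=0$. Differentiating along $v\in\bA$ and using Step 1 gives $D(\sigma,v\Omega)=0$. Hence $D$ vanishes on $\cV\times\cV_0$.
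\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:III}}
\begin{proof}[Proof of part (a)]
Let $\delta\in\mathcal S$ have degree $d\ge2$, and let $\delta_d$ be the symmetric $d$-linear form of its leading part. The map $s_0:\cV_0\to\C^N$ is onto. So the space of times splits as $\mathcal K\oplus\bigoplus_\beta\C v_\beta\oplus\cV_1$. Here $\mathcal K=\cV_0\cap\ker s_0$, the $v_\beta\in\cV_0$ are dual to the $s^\beta_0$, and $\cV_1\subset\ker s_0$ is a complement of $\cV_0$.

Apply Lemmas \ref{lem:transl} and \ref{lem:quad} to the derivatives of $\delta$ of order $d-2$. They show that $\delta_d$ vanishes if one argument lies in $\mathcal K$, or if two arguments lie in different summands. So the leading part of $\delta$ is $\sum_\beta c_\beta(s^\beta_0)^d$ plus a trivial function.

Now let $\cG$ be a solution, and suppose $\cG\equiv e^h\cG'$ modulo $\hbar^j$, with $h$ trivial and invariant and $\cG'$ of KdV type. This holds for $j=1$. Both sides are solutions, so the coefficient $\delta$ of $\hbar^j$ in their difference lies in $\mathcal S$.

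If $\delta$ has degree $d\ge2$, replace each $F_\beta$ by $\exp(c'_\beta\hbar^j\Gamma^\beta_d)F_\beta$ for suitable $c_\beta'$, and add $\hbar^j$ times a trivial function to $h$. By \eqref{eq:soliton}, this lowers the degree of $\delta$. After finitely many steps $\delta$ is affine, and we absorb it into $h$. The congruence then holds modulo $\hbar^{j+1}$, and the process converges $\hbar$-adically.
\end{proof}

\begin{proof}[Proof of part (b)]
Write $\cG=e^h\cG'$ as in (a). We first show that $h$ is affine and local. If $\cG$ is local, then $h=\log(\cG/\cG')$ is local, and it is affine on $\cV_0$. Since $\cV_0$ surjects onto every finite set of ancestor times, $h$ is affine.

In the other situation, let $\nabla=\sum_ks_{k+1}\cdot\pd_{s_k}$ be the derivation induced by $\pd_+$. The derivative of $h$ along $y\in\cV_0$ is constant. So the string equation gives $\cL\cG'/\cG'=\nabla h+\mathrm{const}$. Thus $\nabla h$ is local. It is affine on $\cV_0$, and hence affine. Encode a $d$-linear form by the series $\sum h_d(\Phi_{k_1}\cdot,\dots,\Phi_{k_d}\cdot)\,\kappa_1^{k_1}\cdots\kappa_d^{k_d}$. Then $\nabla$ becomes multiplication by $\kappa_1+\dots+\kappa_d$, which is injective. So $h$ is affine. It is local because $\nabla h$ is.

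By \eqref{eq:heat}, multiplication by $e^h$ translates the times of each $F_\beta$ and multiplies it by the exponential of an affine function. So $\cG=\widehat R(F_1\cdots F_N)$ is itself of KdV type. By Lemma \ref{lem:string}, $\sum_\beta\cL^\beta F_\beta/F_\beta$ is constant. The summands depend on disjoint sets of variables, so each of them is constant.

Fix $\beta$, drop it from the notation, and put $U=\pd_{q_0}^2\log F$. For a KdV tau-function, $\pd_{q_k}\pd_{q_l}\log F$ is a universal differential polynomial $\Theta_{kl}(U)$ without constant term. We have $\Theta_{00}=U$, and the linear part of $\Theta_{0k}$ is a multiple of $\pd_{q_0}^{2k}U$. Differentiating $\cL^\beta F/F=\mathrm{const}$ in $q_0$ gives
$$\sum_kq_k(y)\,\Theta_{0k}(U)=\hbar\Big(q_0+\sum_kq_{k+1}\Theta_{0k}(U)\Big).$$
Since $q_0(y)\ne0$, the linear part of the left side is invertible on polynomials. So the equation determines $U$ order by order in $\hbar$. Hence $\log(F/F^y)=c+\sum_kc_kq_k$. The string equation then forces $\sum_kc_kq_{k+1}$ to be constant, so all $c_k$ vanish.
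\end{proof}

\section{Hurwitz spaces and the Weierstrass curve}\label{sec:5}

\subsection{Hurwitz Frobenius manifolds}
\begin{proof}[Proof of Theorem \ref{thm:1}]
By \cite{DNOPS}, the CohFT of the Hurwitz Frobenius manifold with primary differential $dy$, at the point $(\Sigma,x)$, is the CohFT of the spectral curve $(\Sigma,x,y)$. So the first claim is Theorem \ref{thm:II}. A single-valued primary differential has poles only at the boundaries, so $y\in\cV_0$. The second claim is then Theorem \ref{thm:III}(b).
\end{proof}

\subsection{Free energies of the Weierstrass curve}
We use the toroidal flow that changes the modulus of the curve.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Replacing $(x,y)$ by $(2x,y/2)$ does not change the $\omega_{g,n}$. So we may take
$$x=\kappa^2(\wp+G_2)=\lambda^2,\qquad y=\tfrac12\sqrt{2\pi\ii}\,z,\qquad\kappa=-\epsilon/\sqrt{2\pi\ii},\qquad\lambda\sim\kappa/z .$$
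Write $p=p_1$, $w(x)=w_0+w_1x$ and $v=\pd_p\log\cT$. The dual Baker function $\psi=e^{-\xi(\bp,\lambda)}\cT(\bp+[\lambda^{-1}])/\cT(\bp)$ satisfies $\psi_{pp}+2v_p\psi=\lambda^2\psi$.

Take the term of first order in $Y$ in \eqref{eq:HQE}, for $Y$ proportional to $(0,0,x)$. It says that $(\pd_{w_1}-\lambda^2\pd_{w_0})\psi$ has zero residue pairing with all $p$-derivatives of the Baker function. So do $\psi$ and $\psi_p$, while no nonzero series of the form $e^{-\xi}O(\lambda^{-1})$ does. Comparing leading terms, we obtain $(\pd_{w_1}-\lambda^2\pd_{w_0})\psi=v_{w_0}\psi_p+b\,\psi$, with $b$ independent of $\lambda$. Compatibility with the Schr\"odinger equation gives Bogoyavlensky's equation (compare \cite{IT}):
\begin{equation}\label{eq:Bog}
v_{pw_1}=\tfrac14v_{pppw_0}+2v_pv_{pw_0}+v_{pp}v_{w_0}.
\end{equation}

Next we compute $\cT$ on level $0$. Let $\vartheta(z|\tau)$ be the odd theta function and $g=\log\vartheta$, so that $g''=-\wp-G_2$. Modulo $\C x$, the element of level $0$ with coordinates $(a,p,w_1)$ is
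$$\phi=2\pi\ii\,az+p\,\kappa\,g'(z)-w_1\big(x\,g'(z)+\tfrac12\kappa^2\wp'(z)\big).$$
Indeed, $g'$ changes by $-2\pi\ii$ along $\cyB$, and the last bracket is regular at $z=0$. Thus $w_0(\phi)=\tau a-\kappa p$. Formula \eqref{eq:C} and the relation $M^*=1-M$ give $(s_0,s_0)=\frac12p^2-4\pi\ii\,aw_1$.

Since $\pd_+\phi=0$, the string equation and \eqref{eq:Q} give
$$\pd_a\log\cD^\cA[\phi]=2\pi\ii(\tau a-\kappa p)+2\sqrt{2\pi\ii}\,\hbar\big(\tfrac14p^2-2\pi\ii\,aw_1+\mathrm{const}\big).$$
Let $h(p,w_1)$ be the value of $\log\cD^\cA[\phi]$ at $a=0$, so that $h(p,0)=\log Z(p,0,0,\dots)$. At $a=\frac12$ the series \eqref{eq:tau} becomes
$$\cT=\pm e^{h+\pi\ii w_0}\,\vartheta\big(\sigma\,\big|\,\tau-2\sqrt{2\pi\ii}\,\hbar w_1\big),\qquad\sigma=w_0-\frac{2\epsilon p+\hbar p^2}{2\sqrt{2\pi\ii}}+\mathrm{const}.$$

Use $\sigma$ as a variable in place of $w_0$, and compare the coefficients of $\sigma^{-3}$ in \eqref{eq:Bog} at $w_1=0$. The left side is regular at $\sigma=0$, because $\sigma$ does not depend on $w_1$. For the right side put
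$$k=\pd_p\sigma=-\frac{\epsilon+\hbar p}{\sqrt{2\pi\ii}},\qquad\dot k=\pd_pk=-\frac{\hbar}{\sqrt{2\pi\ii}}.$$
With $g=g(\sigma)$ and $g'=\sigma^{-1}-G_2\sigma+O(\sigma^3)$, we have
\begin{gather*}
v_{w_0}=kg'',\qquad v_p=\dot kg'+k^2g''+h_{pp},\qquad v_{pp}=3k\dot kg''+k^3g'''+h_{ppp},\\
v_{pw_0}=\dot kg''+k^2g''',\qquad v_{pppw_0}=3\dot k^2g'''+6k^2\dot kg^{(4)}+k^4g^{(5)}.
\end{gather*}
The three terms on the right of \eqref{eq:Bog} contribute
$$\tfrac32\dot k^2,\qquad-2\dot k^2-4G_2k^4+4k^2h_{pp},\qquad-2G_2k^4 .$$
Their sum vanishes, so $h_{pp}=\frac32G_2k^2+\dot k^2/(8k^2)$. This is \eqref{eq:wei}.

By \cite[Proposition 7.2 and its proof]{GJZ}, equation \eqref{eq:wei} is equivalent both to their Conjecture 7.1 and to the vanishing of $\omega_{g,0}$ for all $g\ge2$.
\end{proof}

\end{document}
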